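\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Ner}{\mathcal N}
\newcommand{\nset}{{\underline n}}
\newcommand{\kset}{{\underline k}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{A geometrisation of Lie $n$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

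\begin{abstract}
This paper geometrises Lie $n$-algebroids for every $n$. The equivalence of $[n]$-manifolds with symmetric $n$-fold vector bundles, due to Heuer and Jotz, is lifted to an equivalence of Lie $n$-algebroids with symmetric $n$-fold vector bundles $E$ carrying an integrable relation $R\subseteq (TE)^{n+1}$. Poisson brackets of degree $-n$ become ordinary Poisson structures on $E$. Poisson and symplectic Lie $n$-algebroids are those for which $R$ is coisotropic and Lagrangian, respectively.

A second equivalence identifies Lie $n$-algebroids, also for $n=\infty$, with anchored multiple vector bundles satisfying cubical Kan conditions and a sign condition. The sign condition is redundant exactly when $n\leq 2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Lie $n$-algebroids are defined in graded geometry, as $[n]$-manifolds with a vector field $Q$ of degree $1$ such that $Q^2=0$. In low degrees they have classical counterparts. Lie $1$-algebroids are Lie algebroids \cite{Va97}, and symplectic Lie $2$-algebroids are Courant algebroids \cite{Ro02,Se05}. Lie $2$-algebroids, Poisson $[2]$-manifolds and Poisson Lie $2$-algebroids are all equivalent to double vector bundles with additional structures \cite{LB12,Jo18,Jo19,Jo20}.

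For arbitrary $n$, Heuer and Jotz prove in \cite{HeJo23} that $[n]$-manifolds are equivalent to \emph{symmetric $n$-fold vector bundles}, that is, to $n$-fold vector bundles with a signed action of $S_n$. They present this as a first step towards the geometrisation of Lie $n$-algebroids and of their Poisson and symplectic structures, and leave open which classical structure corresponds to $Q$. The following theorem answers this question and completes the dictionary in all degrees. The total space of the $n$-fold vector bundle is written $E$.

\begin{theorem}\label{thmA}
For each $n\in\N$, the equivalence in the first row below lifts to equivalences of categories in the four other rows.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Degree $n$ graded geometry & Symmetric $n$-fold vector bundles with\\
\hline
$[n]$-manifolds & no further structure\\
Lie $n$-algebroids & a Lie relation $R\subseteq (TE)^{n+1}$\\
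Poisson $[n]$-manifolds & a multilinear alternating Poisson structure $\pi$\\
Poisson Lie $n$-algebroids & $R$ and $\pi$, with $R$ coisotropic\\
symplectic Lie $n$-algebroids & $R$ and a nondegenerate $\pi$, with $R$ Lagrangian\\
\hline
\end{tabular}
\end{center}
The first two rows also hold for $n=\infty$.
\end{theorem}

The right-hand column involves only ordinary manifolds and depends on no splitting, and morphisms may cover arbitrary smooth maps. A Lie relation is a first order differential equation on the faces of a cube, and the identity $Q^2=0$ becomes the existence of symmetric second derivatives for it.

Prolonging this equation to all orders leads to a description in which no integrability condition is visible. It is parallel to the definition of Lie $n$-groupoids by horn filling conditions.

\begin{theorem}\label{thmB}
For each $n\in\N\cup\{\infty\}$, the category of Lie $n$-algebroids is equivalent to the category of anchored multiple vector bundles that are $n$-Kan and satisfy the sign condition. The sign condition can be omitted if and only if $n\leq 2$.
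\end{theorem}

Here \emph{$n$-Kan} means that each infinitesimal open box has a filler, which is unique in dimensions greater than $n$. The \emph{sign condition} asks that the symmetric groups act by the sign on the common kernel of the anchors in each ultracore.

\subsection*{Outline, main results and applications}
Section \ref{sec_equivariant} attaches an $\N$-manifold to any equivariant multiple vector bundle, symmetric or not. This gives the geometrisation functor in the explicit form that is needed afterwards.

Section \ref{sec_relations} introduces Lie relations and proves the second row of Theorem \ref{thmA}. Section \ref{sec_poisson} proves the last three rows. In particular, Lie bialgebroids and Courant algebroids appear as coisotropic relations in $(TE)^2$ and Lagrangian relations in $(TE)^3$.

Section \ref{sec_anchored} defines anchored multiple vector bundles and constructs the nerve of a Lie $n$-algebroid. Section \ref{sec_equivalence} establishes the equivalence in Theorem \ref{thmB}, and Appendix \ref{app_sign} proves its last claim.

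\subsection*{Relation to other work}
The main theorem of \cite{HeJo23} has been reproved and extended to more general graded supermanifolds by Vishnyakova \cite{Vi24} and by Grabowska, Grabowski and Rotkiewicz \cite{GGR25}; see also the earlier papers \cite{BGR16,Vi19}. These equivalences concern the underlying graded manifolds. The description of graded functions as invariant functions is in \cite{Vi24}, so that Section \ref{sec_equivariant} is not new in the symmetric case. After the choice of a splitting, a Lie $n$-algebroid can be described by multibrackets \cite{BoPo13}. For $n\geq 3$, no description on the multiple vector bundle itself appears to have been known.

For $n=1$ the Lie relation is the relation by which Grabowski and Urba\'nski describe algebroids \cite{GrUr99}, and Theorem \ref{thmB} is a variant of the description of Lie algebroids as involution algebroids by Burke and MacAdam \cite{BuMa19,Ma23}. For $n=2$ the third row of the table is in \cite{Jo18}.

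Several ideas are borrowed. Reading $Q^2=0$ as the consistency of differential equations is familiar from higher gauge theory \cite{GrSt14}. The Poisson structure $\pi$ is a finite-dimensional case of the transgression in \cite{AKSZ97}, and the coisotropy condition imitates the definition of Poisson groupoids \cite{We88}. The nerve is an infinitesimal cubical version of Sullivan's realisation \cite{Su77,Se05}, and its equations are solved by a recursion like the one in \cite{Ge09}. The differential of Section \ref{sec_equivalence} extends the exterior derivative of cubical forms on iterated tangent bundles \cite{CrLW16,Bl26}. The differentiation of Lie $n$-groupoids is not treated here; see \cite{CaHo26} and the references there.

\subsection{Notation and convention}
Write $\nset=\{1,\ldots,n\}$, and $I\setminus i$ for $I\setminus\{i\}$. A finite set $I$ has cardinality $\#I$ and permutation group $S_I$, and it is given a total order when one is needed. The sign-isotypic part of a representation $V$ of $S_I$ is $V^{\sgn}$. The canonical flip of a double tangent bundle is $\kappa$. Dimensions and ranks may depend on the connected component.

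For $n\in\N\cup\{\infty\}$, an \textbf{$[n]$-manifold} $\M$ over $M$ is a sheaf $\C$ of graded commutative algebras with $\C^0=C^\infty_M$, which is locally free over $C^\infty_M$ on generators of positive degrees at most $n$, finitely many in each degree. Local generators, together with coordinates on $M$, are called \textbf{coordinates}. They are written $z^a$, the degree of $z^a$ is $|a|$, and $r_k$ is the number of coordinates of degree $k\geq0$. A \textbf{Lie $n$-algebroid} is an $[n]$-manifold with a derivation $Q$ of $\C$ of degree $1$ and square zero. Morphisms of Lie $n$-algebroids satisfy $Q\circ\phi^*=\phi^*\circ Q'$.

\section{Equivariant multiple vector bundles and $\N$-manifolds}\label{sec_equivariant}
This section recalls multiple vector bundles and computes their alternating multilinear functions.

\subsection{Multiple vector bundles}
Let $I$ be a finite set. An \textbf{$I$-fold vector bundle} is a commutative cube of manifolds $X(J)$, $J\subseteq I$, whose edges $p_j\colon X(J)\to X(J\setminus j)$ are vector bundles and whose squares are double vector bundles. The zero sections embed $M=X(\emptyset)$ in each $X(J)$. For $J\neq\emptyset$, the points of $X(J)$ that are sent to $M$ by all $p_j$ form a vector bundle $B(J)\to M$. These are the \textbf{building bundles}, and $B(I)$ is the \textbf{ultracore}.

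The scalar multiplications $h^i_t$ of the bundles $p_i$ are the \textbf{homotheties}. A function $F$ on $X(I)$ has \textbf{weight} $J$ if $F\circ h^i_t=tF$ for $i\in J$ and $F\circ h^i_t=F$ for $i\notin J$. It is \textbf{multilinear} if it has weight $I$. The functions of weight $J$ are the pullbacks of the multilinear functions on $X(J)$, and are identified with them.

Two facts are used; see \cite{GrRo09} and \cite{HeJo20,HeJo23}.
\begin{enumerate}
\item[(F1)] Morphisms of $I$-fold vector bundles are the smooth maps of total spaces that commute with the homotheties.
\item[(F2)] Locally over $M$, the total space is isomorphic to the fibre product $\prod_{\emptyset\neq J\subseteq I}B(J)$, with $h^i_t$ multiplying the factors with $i\in J$ by $t$. Conversely, commuting actions $h^i$ with an atlas of this form define an $I$-fold vector bundle.
\end{enumerate}
In such a decomposition, the multilinear functions form the module
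\begin{equation}\label{multilinear}
\bigoplus_{\text{partitions }\{J_1,\ldots,J_l\}\text{ of }I}\Gamma\bigl(B(J_1)^*\otimes\dots\otimes B(J_l)^*\bigr).
\end{equation}
Morphisms are therefore triangular. In particular, a morphism over the identity of $M$ is invertible if and only if it is invertible on all building bundles.

\begin{definition}
An \textbf{equivariant multiple vector bundle} is a contravariant functor $X$ from finite sets and injections to manifolds, such that the subsets of each $I$ give an $I$-fold vector bundle. The map $\sigma=X(\sigma^{-1})$ defined by a bijection $\sigma$ is required to satisfy $\sigma\circ h^i_t=h^{\sigma(i)}_t\circ\sigma$. Morphisms are natural transformations that commute with the homotheties.

$X$ is \textbf{symmetric} if $S_I$ acts by the sign on $B(I)$ for all $I$. It has \textbf{degree} $n$ if $B(I)=0$ for $\#I>n$.
\end{definition}

\subsection{The geometrisation functor}
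Let $W$ be a finite-dimensional, nonnegatively graded, graded commutative algebra that is the sum of $\R$ and a nilpotent ideal. Write $\M(W)$ for the set of graded algebra morphisms $x\colon\C_m\to W$, where $m$ runs through $M$. By Taylor's formula, the values $x(z^a)\in W^{|a|}$ determine $x$, and they are arbitrary as long as their real parts lie in the chart. This makes $\M(W)$ a manifold.

A derivation $s\colon\C_m\to W$ along $x$ is likewise given by arbitrary values on the coordinates, through the chain rule
\[
s(f)=\sum_a s(z^a)\,x(\partial f/\partial z^a).
\]
The derivations of degree $0$ form the tangent space $T_x\M(W)$.

Let $\Lambda_I$ be the exterior algebra on generators $\theta_i$, $i\in I$, of degree $1$, and let $\theta_L$ be the ordered product of the $\theta_l$ with $l\in L$. Bijections relabel the generators, $p_i$ sends $\theta_i$ to $0$, and $h^i_t$ sends $\theta_i$ to $t\theta_i$. Set
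\[
\G(\M)(I):=\M(\Lambda_I).
\]
The coefficients $z^a_L$ in $x(z^a)=\sum_{\#L=|a|}z^a_L\theta_L$ are coordinates of weight $L$. Hence $\G(\M)$ is a symmetric multiple vector bundle, of degree $n$ if $\M$ is an $[n]$-manifold.

Conversely, let $X$ be any equivariant multiple vector bundle. Let $\C_X^k$ be the sheaf on $M$ of families of smooth maps $f\colon X(I)\to\Lambda_I^k$ that commute with injections and homotheties. The pointwise product makes $\C_X$ a sheaf of graded commutative algebras. In the expansion $f=\sum_{\#L=k}f_L\theta_L$, the coefficient $f_L$ is multilinear on $X(L)$, and it is \textbf{alternating}: $f_L\circ\sigma=\sgn(\sigma)f_L$ for $\sigma\in S_L$. Any one coefficient determines the others, and each alternating multilinear function occurs. The same reasoning for a single set $I$ gives the following lemma.

\begin{lemma}\label{detect}
If $\#I\geq k$, each smooth map $X(I)\to\Lambda_I^k$ commuting with $S_I$ and with the homotheties comes from a unique $f\in\C_X^k$. Moreover, $f$ vanishes if one of its coefficients $f_L$ does.
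\end{lemma}

\begin{proposition}\label{functions}
\begin{enumerate}
\item For each equivariant multiple vector bundle $X$, the sheaf $\C_X$ defines an $[\infty]$-manifold $\A(X)$. Free generators are obtained by choosing, for each $k\geq1$, elements $f\in\C_X^k$ whose coefficients $f_{\kset}$ restrict to a local frame of the dual of $B(\kset)^{\sgn}$.
\item For $n\in\N\cup\{\infty\}$, the functors $\A$ and $\G$ form an equivalence between symmetric multiple vector bundles of degree $n$ and $[n]$-manifolds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{multilinear}, the restriction of multilinear functions from $X(\kset)$ to $B(\kset)$ is an $S_k$-equivariant surjection of locally free sheaves onto $\Gamma(B(\kset)^*)$. Choose a splitting and average it over $S_k$. It defines an equivariant multilinear retraction $X(\kset)\to B(\kset)$, which transports to retractions $\beta_J\colon X(J)\to B(J)$ for all $J$. The morphism
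\[
(\beta_J)_J\colon X(I)\longrightarrow\prod_{\emptyset\neq J\subseteq I}B(J)
\]
is the identity on the building bundles. It is thus a decomposition, and it commutes with $S_I$.

For this decomposition, $S_k$ permutes the summands of \eqref{multilinear} as it permutes the partitions of $\kset$. An alternating function hence amounts to one component for each orbit of partitions, which transforms by the sign under the stabiliser. Set $A_j=B(\underline j)^{\sgn}$. The permutations inside the blocks force this component to lie in $A_{j_1}^*\otimes\dots\otimes A_{j_l}^*$, where $j_1,\ldots,j_l$ are the sizes of the blocks. The order-preserving exchange of two blocks of size $j$ has sign $(-1)^j$, and so forces it to be graded symmetric.

The product in $\C_X$ of sections $\xi_s\in\Gamma(A_{j_s}^*)$ has as its only component the graded symmetrisation of $\xi_1\otimes\dots\otimes\xi_l$. Therefore $\C_X$ is the free graded commutative algebra on the $\Gamma(A_j^*)$. The claim on generators follows, because products of elements of positive degree vanish on $B(\kset)$.

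(2) The morphism $\C\to\C_{\G(\M)}$, $f\mapsto(x\mapsto x(f))$, sends free generators to free generators by (1). The evaluation $X\to\G(\A(X))$ induces on $B(I)$ the projection onto $B(I)^{\sgn}$, so it is invertible if $X$ is symmetric. Both morphisms are natural.
\end{proof}

\begin{remark}
Let $\E=\G(\M)$ have finite degree $n$. Its restriction to the subsets of $\nset$, with total space $E=\E(\nset)$, is a symmetric $n$-fold vector bundle in the sense of \cite{HeJo23}. It has the cocycles used there, since the sign of an ordered partition is given by $\theta_{J_1}\cdots\theta_{J_l}=\sgn(J_1,\ldots,J_l)\theta_J$. So $\G$ is the geometrisation functor of \cite{HeJo23}.

The larger cubes contain no further information: for $\#I>n$, a point of $\E(I)$ is just a compatible family of points of the $\E(J)\simeq E$ with $J\subseteq I$ and $\#J=n$. From now on, a symmetric $n$-fold vector bundle is identified with this extension $\E$.
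\end{remark}

\section{Lie relations and homological vector fields}\label{sec_relations}
This section defines Lie relations on a symmetric multiple vector bundle $\E$ of degree $n\in\N\cup\{\infty\}$, and shows that they correspond to homological vector fields.

\subsection{Bracket relations and Lie relations}
Consider the vector bundle over $\E(I)$ given by
\[
\J(I):=\bigl\{(x,v)\mid x\in\E(I),\ v=(v_i)_{i\in I},\ v_i\in T_{p_ix}\E(I\setminus i)\bigr\}.
\]
The vector $v_i$ should be thought of as the derivative of the $i$-th face of $x$ in the direction $i$. Bijections act on $\J$ by their tangent maps, and $p_i(x,v):=(p_ix,(Tp_i(v_j))_{j\neq i})$. The homothety $h^j_t$ acts on $x$ as before, multiplies $v_j$ by $t$, and acts on the other $v_i$ by $Th^j_t$. If $n$ is finite, a point of $\E(\underline{n+1})$ is determined by its faces, and so
\[
\J(\underline{n+1})\subseteq\prod_{i=1}^{n+1}T\E(\underline{n+1}\setminus i)\simeq(TE)^{n+1}.
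\]

Take $x\in\E(I)$, $i\neq j$ in $I$, and $u\in\E(I\setminus i)$ in the same fibre of $p_j$ as $p_ix$. The transposition $(i\,j)$ sends $u$ to a point $u'\in\E(I\setminus j)$ in the same fibre of $p_i$ as $p_jx$. The vertical lifts
\[
v_i=\left.\frac d{dt}\right|_{0}(p_ix+tu),\qquad v_j=\left.\frac d{dt}\right|_{0}(p_jx+tu')
\]
in these two fibres, with $v_l=0$ for all other $l$, form an element of $\J(I)_x$. Let $K(I)_x$ be the span of all such elements. Lemma \ref{exact} below shows that $K(I)$ is a subbundle.

\begin{definition}\label{def_relation}
For $n$ finite, a \textbf{bracket relation} on $\E$ is an affine subbundle $R$ of $\J(\underline{n+1})\to\E(\underline{n+1})$, modelled on $K(\underline{n+1})$ and invariant under $S_{n+1}$ and the homotheties. Its transport to a set $I$ with $n+1$ elements is written $R(I)$. For $n=\infty$, a bracket relation is a family of such subbundles $R(I)\subseteq\J(I)$ for all finite $I$, preserved by the bijections and by the maps $p_i$.

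A morphism $\Phi\colon\E\to\E'$ \textbf{preserves} bracket relations $R$ and $R'$ if $(x,v)\mapsto(\Phi(x),(T\Phi(v_i))_i)$ sends $R$ into $R'$.
\end{definition}

A \textbf{second derivative} of $(x,v)\in\J(I)$ is a family $w_{ij}\in TT\E(I\setminus\{i,j\})$, $i\neq j$, such that $w_{ji}=\kappa(w_{ij})$ and such that each $w_i:=(v_i,(w_{ij})_{j\neq i})$ is a tangent vector to $\J(I\setminus i)$ at $p_i(x,v)$.

\begin{definition}\label{def_lie}
A bracket relation $R$ is a \textbf{Lie relation} if the following holds for $I=\underline{n+2}$, or for all $I$ if $n=\infty$. Over each $x\in\E(I)$ there is a point $(x,v)\in\J(I)$ with a second derivative such that $w_i\in TR(I\setminus i)$ for all $i\in I$.
\end{definition}

\subsection{The equivalence with Lie $n$-algebroids}
Let $\E=\G(\M)$. For $(x,v)\in\J(I)$, view $v_i$ as a derivation with values in $\Lambda_{I\setminus i}\subseteq\Lambda_I$ and set
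\begin{equation}\label{mu}
\mu(x,v):=\sum_{i\in I}\theta_i\,v_i\colon\C_m\to\Lambda_I.
\end{equation}
Since $\theta_i\cdot(p_ix)(f)=\theta_i\cdot x(f)$, this is a derivation of degree $1$ along $x$. The map $\mu$ commutes with injections and homotheties.

\begin{theorem}\label{thm_relation}
Let $\M$ be an $[n]$-manifold, with $n\in\N\cup\{\infty\}$.
\begin{enumerate}
\item The assignment $Q\mapsto R_Q:=\{(x,v)\mid\mu(x,v)=x\circ Q\}$ is a bijection from vector fields of degree $1$ on $\M$ to bracket relations on $\G(\M)$.
\item $R_Q$ is a Lie relation if and only if $Q^2=0$.
\item A morphism $\phi\colon\M\to\M'$ relates $Q$ and $Q'$ if and only if $\G(\phi)$ preserves $R_Q$ and $R_{Q'}$.
\end{enumerate}
Hence Lie $n$-algebroids are equivalent to symmetric multiple vector bundles of degree $n$ with a Lie relation.
\end{theorem}

The proof uses the next lemma twice.

\begin{lemma}\label{exact}
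For $k\geq0$, the map $\bigoplus_{i\in I}\Lambda^k_{I\setminus i}\to\Lambda_I^{k+1}$, $(u_i)\mapsto\sum_i\theta_iu_i$, is surjective. Its kernel consists of the families
\[
u_i=\sum_{j\neq i}\theta_jw_{ij}\qquad\text{with}\qquad w_{ij}=w_{ji}\in\Lambda^{k-1}_{I\setminus\{i,j\}}.
\]
Consequently, $\mu$ maps $\J(I)_x$ onto the derivations of degree $1$ along $x$, with kernel $K(I)_x$.
\end{lemma}

\begin{proof}
Fix $L\subseteq I$ with $\#L=k+1$, and let $c_i$ be the coefficient of $\theta_L$ in $\theta_iu_i$, for $i\in L$. On these coefficients the map is the sum $\R^L\to\R$. It is surjective, and its kernel is spanned by the differences of two basis vectors $e_i-e_j$. Such a difference is obtained by taking $w_{ij}=w_{ji}=\pm\theta_{L\setminus\{i,j\}}$. This proves the first claim.

A point $u$ as in the definition of $K(I)_x$ has the form $u=p_jp_ix+\theta_jw$, with $w$ an arbitrary derivation of degree $-1$ along $p_jp_ix$. Then $u'=p_jp_ix+\theta_iw$, and the two vertical lifts are $v_i=\theta_jw$ and $v_j=\theta_iw$. The second claim is now the first one, applied to each coordinate.
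\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_relation}]
(1) By Lemma \ref{exact} and the equivariance of $\mu$, the set $R_Q$ is a bracket relation. It determines $x\circ Q$ for all $x$, and so it determines $Q$ on the coordinates by Lemma \ref{detect}.

Conversely, let $R$ be a bracket relation. By Lemma \ref{exact}, $\mu$ has a single value $s(x)$ on the fibre $R(I)_x$, and this value is smooth and equivariant in $x$. Work in a chart and take $\#I>|a|$. Lemma \ref{detect} gives a unique $q^a\in\C^{|a|+1}$ with $s(x)(z^a)=x(q^a)$ for all $x\in\E(I)$. If $n=\infty$, the compatibility with injections shows that $q^a$ is independent of $I$, and this identity is trivial for $\#I\leq|a|$. The vector field $Q$ with $Qz^a=q^a$ then satisfies $R=R_Q$ over the chart. These local vector fields glue by uniqueness.

(2) In a chart, a second derivative of $(x,v)$ amounts to its second order components $w^a_{ij}=w^a_{ji}\in\Lambda^{|a|}_{I\setminus\{i,j\}}$, which are arbitrary. Differentiate the equations of $R_Q(I\setminus i)$. The vector $w_i$ lies in $TR_Q(I\setminus i)$ if and only if, for all $a$,
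\begin{align}
\mu(x,v)(z^a)&\equiv x(Qz^a)\mod\theta_i,\label{first}\\
\sum_{j\neq i}\theta_jw^a_{ij}&=v_i(Qz^a).\label{second}
\end{align}

Assume that $R_Q$ is a Lie relation and fix $a$. Take $\#I=n+2$ if $n$ is finite, and $\#I=|a|+3$ otherwise. Each coordinate $z^b$ occurring in $Qz^a$ then satisfies $|b|+1<\#I$. An element of $\Lambda_I$ of degree less than $\#I$ vanishes if it vanishes modulo each $\theta_i$. So \eqref{first} gives $\mu(x,v)(z^b)=x(Qz^b)$ for these $b$. By the chain rule and \eqref{second},
\[
x(Q^2z^a)=\mu(x,v)(Qz^a)=\sum_i\theta_iv_i(Qz^a)=\sum_{i\neq j}\theta_i\theta_jw^a_{ij}=0.
\]
This holds for all $x\in\E(I)$, and $\#I\geq|a|+2$. Hence $Q^2z^a=0$ by Lemma \ref{detect}.

Assume conversely that $Q^2=0$. Given $x$, choose $v$ with $\mu(x,v)=x\circ Q$. Then \eqref{first} holds, and $\sum_i\theta_iv_i(Qz^a)=x(Q^2z^a)=0$. Lemma \ref{exact} provides a symmetric solution $w^a_{ij}$ of \eqref{second}.

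(3) Let $\Phi=\G(\phi)$. Then $\mu(\Phi(x),T\Phi(v))=\mu(x,v)\circ\phi^*$. So $\Phi$ preserves the relations if and only if $x\circ Q\circ\phi^*=x\circ\phi^*\circ Q'$ for all $x$. Conclude with Lemma \ref{detect}, applied to the coordinates of $\M'$.

The last claim follows from (1)--(3) and Proposition \ref{functions}.
\end{proof}

\begin{example}
\begin{enumerate}
\item Let $n=1$, and let $E\to M$ be a Lie algebroid with anchor $\rho$. Then $R\subseteq TE\times TE$ consists of the pairs
\[
\bigl(Ts_2(\rho(s_1)),\ Ts_1(\rho(s_2))+[s_1,s_2]^\uparrow\bigr)
\]
for sections $s_1,s_2$ evaluated at a point of $M$, translated by simultaneous vertical lifts of one vector of $E$. Here $\uparrow$ is the vertical lift. For $E=TM$ this is the graph of $\kappa$.
\item Let $n\geq2$, and let $\mathfrak g$ be a vector space with a skew-symmetric bracket and a form $c\in\wedge^{n+1}\mathfrak g^*$. Take $E=\mathfrak g^n\times\R$. A point of $\E(\underline{n+1})$ is a family $(a_i,b_i)_i$ in $\mathfrak g\times\R$, and $v_i=((\dot a_{ij})_{j\neq i},\dot b_i)$. The equations
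\[
\dot a_{ij}-\dot a_{ji}+[a_i,a_j]=0,\qquad\sum_i(-1)^{i-1}\dot b_i=c(a_1,\ldots,a_{n+1})
\]
define a bracket relation. It is a Lie relation if and only if $\mathfrak g$ is a Lie algebra and $c$ is a cocycle.
\end{enumerate}
\end{example}

\section{Poisson and symplectic structures}\label{sec_poisson}
This section proves the last three rows of Theorem \ref{thmA}. Throughout, $n$ is finite, $\M$ is an $[n]$-manifold and $\E=\G(\M)$.

\subsection{Poisson $[n]$-manifolds}
A \textbf{bracket} on $\M$ is a bilinear operation of degree $-n$ on $\C$ such that $D_f:=\{f,\cdot\}$ is a derivation and
\[
\{f,g\}=-(-1)^{(|f|-n)(|g|-n)}\{g,f\}.
\]
It is \textbf{Poisson} if $[D_f,D_g]=D_{\{f,g\}}$. It is \textbf{nondegenerate} if the matrices $(\{z^a,z^b\})_{|a|=k,|b|=n-k}$ are invertible for $0\leq k\leq n$. A \textbf{Poisson Lie $n$-algebroid} is a Lie $n$-algebroid with a Poisson bracket such that $[Q,D_f]=D_{Qf}$ for all $f$. It is \textbf{symplectic} if the bracket is nondegenerate. Morphisms are required to preserve the brackets.

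\begin{definition}
A bivector field $\pi$ on $E$ is \textbf{multilinear} if $\{F\circ h^i_t,G\circ h^i_t\}_\pi=t\{F,G\}_\pi\circ h^i_t$ for all $i$ and $t$. It is \textbf{alternating} if $\{F\circ\sigma,G\circ\sigma\}_\pi=\sgn(\sigma)\{F,G\}_\pi\circ\sigma$ for all $\sigma\in S_n$.
\end{definition}

Write $\Lambda=\Lambda_{\nset}$, and let $\int\colon\Lambda\to\R$ be the coefficient of $\theta_{\nset}$. A point $x\in E$ extends $\Lambda$-linearly to the graded tensor product $\Lambda\otimes\C$. Derivations are extended to $\Lambda\otimes\C$ as graded derivations that vanish on $\Lambda$. A bracket extends by $D_{\alpha f}:=\alpha D_f$ for $\alpha\in\Lambda$, and the extension is again graded skew-symmetric.

Each $u\in(\Lambda\otimes\C)^n$ defines a function $F_u(x):=\int x(u)$ on $E$. For $u=\theta_Sf$ it equals $\pm f_{\nset\setminus S}$. In particular, all coordinates of $E$ are of this form.

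\begin{theorem}\label{thm_poisson}
The formula $\{F_u,F_{u'}\}_\pi=F_{\{u,u'\}}$ defines a bijection between brackets on $\M$ and multilinear alternating bivector fields on $E$. The bracket is Poisson, respectively nondegenerate, if and only if $\pi$ is. A morphism $\phi$ preserves brackets if and only if $\G(\phi)$ relates the bivector fields.
\end{theorem}

\begin{proof}
For $u=\alpha f$ and $u'=\beta g$ of degree $n$, the formula reads
\begin{equation}\label{bracket}
\{F_{\alpha f},F_{\beta g}\}_\pi=F_{\beta\alpha\{f,g\}}.
\end{equation}

Start with a bracket. The derivation $D_u$ has degree $0$, so $\widehat D_u(x):=x\circ D_u$ is a vector field on $E$, and
\[
\widehat D_u(F_{u'})=F_{\{u,u'\}}=-\widehat D_{u'}(F_u).
\]
Thus $F_{\{u,u'\}}(x)$ depends only on $d_xF_u$ and $d_xF_{u'}$, and $\pi$ is well defined. The function $F_{\theta_Sf}$ has weight $\nset\setminus S$, so \eqref{bracket} shows that $\pi$ is multilinear. It is alternating because $F_{\sigma u}\circ\sigma=\sgn(\sigma)F_u$ and $\{\sigma u,\sigma u'\}=\sigma\{u,u'\}$.

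The right-hand side of \eqref{bracket} determines $\{f,g\}$ for $|f|,|g|\leq n$. Indeed, the degree $|f|+|g|-n$ is nonnegative exactly when $|\alpha|+|\beta|\leq n$. In that case $\alpha$ and $\beta$ can be chosen to be disjoint monomials, and Lemma \ref{detect} applies. This proves the injectivity and, since $F_u\circ\G(\phi)=F_{\phi^*u}$, the claim on morphisms.

Now let $\pi$ be multilinear and alternating. Work in a chart, and take subsets $S,S'\subseteq\nset$ with $\#S=n-|a|$ and $\#S'=n-|b|$. Set $G:=\{F_{\theta_Sz^a},F_{\theta_{S'}z^b}\}_\pi$. If $i\in S\cap S'$, then $G=t\,G\circ h^i_t$ for all $t$, and so $G=0$. If $S$ and $S'$ are disjoint, then $G$ has weight $L=\nset\setminus(S\cup S')$. It is alternating under $S_L$, because $\pi$ and its two arguments are. Hence
\[
G=F_{\theta_{S'}\theta_Sq^{ab}}\quad\text{for a unique}\quad q^{ab}\in\C^{|a|+|b|-n}.
\]
The group $S_n$ acts transitively on pairs of disjoint ordered subsets of given sizes. Since $\pi$ is alternating, $q^{ab}$ is therefore independent of $S$ and $S'$. Set $q^{ab}=0$ if $|a|+|b|<n$. The skew-symmetry of $\pi$ gives $q^{ab}=-(-1)^{(n-|a|)(n-|b|)}q^{ba}$. So there is a bracket with $\{z^a,z^b\}=q^{ab}$, and it induces $\pi$ over the chart. These local brackets glue by the injectivity.

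The Jacobiator of $\pi$ on $F_{\alpha f}$, $F_{\beta g}$, $F_{\gamma h}$ equals $\pm F_{\alpha\beta\gamma j}$, where $j=([D_f,D_g]-D_{\{f,g\}})h$. The degree of $j$ is nonnegative exactly when $|\alpha|+|\beta|+|\gamma|\leq n$. As above, $\pi$ is then Poisson if and only if $j$ vanishes on all triples of coordinates. Since $j$ is a derivation in each argument, this means that the bracket is Poisson.

Finally, $\{z^a_J,z^b_L\}_\pi$ vanishes unless $\nset\setminus L\subseteq J$. It equals $\pm\{z^a,z^b\}$ if $\nset\setminus L=J$, and it vanishes along $M$ if the inclusion is strict. So the matrix of $\pi$ is block triangular, and block diagonal along $M$. Up to signs, its diagonal blocks are the matrices in the definition of nondegeneracy. This proves the remaining claim.
\end{proof}

\subsection{Poisson and symplectic Lie $n$-algebroids}
Let $\M$ carry a Poisson bracket, and set $I=\underline{n+1}$. Identify $\E(I\setminus i)$ with $E$ by the increasing bijection, and equip it with $(-1)^{i-1}\pi$. Write
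\[
N:=\prod_{i\in I}\E(I\setminus i),\qquad P:=\E(I)\subseteq N,\qquad\text{so that}\qquad\J(I)=TN|_P.
\]
The Hamiltonian vector field of a function $H$ on $N$ is $X_H=\{H,\cdot\}$. Let $H^V$ be the pullback of $H$ to $TN$, and let $H^T$ be $dH$ viewed as a function on $TN$. The manifold $TN\simeq(TE)^{n+1}$ carries the tangent Poisson structure. For it, the Hamiltonian vector fields of $H^T$ and $H^V$ are the complete lift $X_H^T$ and the vertical lift $X_H^V$ of $X_H$; see \cite{GrUr95}.

\begin{theorem}\label{thm_coiso}
Let $Q$ be a vector field of degree $1$ on $\M$. Then $[Q,D_f]=D_{Qf}$ for all $f$ if and only if $R_Q$ is coisotropic in $TN$. If the bracket is nondegenerate, this holds if and only if $R_Q$ is Lagrangian.
\end{theorem}

From here on $\Lambda=\Lambda_I$, and $\int$ is the coefficient of $\theta_I$. For $u\in(\Lambda\otimes\C)^n$ and $y\in(\Lambda\otimes\C)^{n+1}$, define functions on $\E(I\setminus i)$ and on $P$ by
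\[
F^i_u(x_i):=\int\theta_i\,x_i(u),\qquad G_y(x):=\int x(y).
\]
Then $F^i_u|_P=G_{\theta_iu}$. Moving $\theta_i$ to its place in $\theta_I$ gives the sign $(-1)^{i-1}$, which cancels the sign in the Poisson structure. So the Hamiltonian vector field of $F_u^i$ is $x_i\mapsto x_i\circ D_u$, read modulo $\theta_i$.

\begin{lemma}\label{hamiltonian}
If a local function $H$ on $N$ restricts to $G_y$ on $P$, then $\mu(x,X_H(x))=x\circ D_y$ for $x\in P$.
\end{lemma}

\begin{proof}
Choose $u_i$ with $d_xH=\sum_id_xF^i_{u_i}$, and set $y'=\sum_i\theta_iu_i$. Then
\[
\mu(x,X_H(x))=\sum_i\theta_i\cdot(x\circ D_{u_i})=x\circ D_{y'}.
\]
The function $G_{y-y'}$ has a critical point at $x$. Evaluate its differential on the tangent vectors $\alpha\cdot(x\circ\partial/\partial z^a)$ with $\alpha\in\Lambda^{|a|}$. The pairing $(\alpha,\beta)\mapsto\int\alpha\beta$ is nondegenerate, so $x(\partial(y-y')/\partial z^a)=0$ for all $a$. By the chain rule, $x(\{g,y-y'\})=0$ for all $g\in\C$. Hence $x\circ D_y=x\circ D_{y'}$.
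\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coiso}]
For $u\in(\Lambda\otimes\C)^n$ set $S_u:=\sum_iF^i_u$. By \eqref{mu},
\begin{equation}\label{Su}
S_u^T(x,v)=\int\mu(x,v)(u)\qquad\text{for }(x,v)\in TN|_P.
\end{equation}
Choose a local extension $H_u$ of $G_{Qu}$ to $N$, and set $C_u:=S_u^T-H_u^V$. On $TN|_P$, the functions $C_{\alpha z^a}$ are the components of $\mu(x,v)-x\circ Q$, up to signs. Since $\mu$ is surjective, the conormal bundle of $R_Q$ is spanned by the differentials of the $C_u$ and of the $H^V$ with $H|_P=0$.

If $H|_P=0$, then Lemma \ref{hamiltonian} with $y=0$ shows that $X_H$ takes values in $K(I)$ along $P$. So $X_H^V$ is tangent to $R_Q$. It remains to compute $\{C_u,C_{u'}\}$ on $R_Q$.

The Hamiltonian vector field of $C_u$ is $X_{S_u}^T-X_{H_u}^V$. The vector field $X_{S_u}$ sends $S_{u'}$ to $S_{D_uu'}$. It is tangent to $P$, where it sends $G_y$ to $G_{D_uy}$. On $R_Q$, equation \eqref{Su} and Lemma \ref{hamiltonian} therefore give
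\[
X_{S_u}^T(C_{u'})=G_{QD_uu'}-G_{D_uQu'},\qquad X_{H_u}^V(C_{u'})=G_{D_{Qu}u'}.
\]
For $u=\alpha f$ and $u'=\beta g$ this yields
\[
\{C_u,C_{u'}\}|_{R_Q}=\pm G_{\alpha\beta\Delta(f,g)},\qquad\Delta(f,g):=([Q,D_f]-D_{Qf})g.
\]
If $\Delta=0$, then $R_Q$ is thus coisotropic. Conversely, assume that $R_Q$ is coisotropic and let $f,g$ be coordinates. The degree $|f|+|g|+1-n$ of $\Delta(f,g)$ is nonnegative exactly when $|\alpha|+|\beta|\leq n+1$. Choosing disjoint monomials gives $\Delta(f,g)=0$ by Lemma \ref{detect}. Since $\Delta$ is graded skew-symmetric and a derivation in $g$, it vanishes identically.

Finally, Lemma \ref{exact} gives
\[
\dim R_Q=\dim N+\sum_{k=0}^nr_k\binom{n+1}{k}-\sum_{k=0}^nr_k\binom{n+1}{k+1}.
\]
For a nondegenerate bracket $r_k=r_{n-k}$, and so the two sums cancel. Then $R_Q$ has half the dimension of the symplectic manifold $TN$, and it is coisotropic if and only if it is Lagrangian.
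\end{proof}

Theorem \ref{thmA} is the combination of Proposition \ref{functions} with Theorems \ref{thm_relation}, \ref{thm_poisson} and \ref{thm_coiso}.

\section{Anchored multiple vector bundles and the nerve}\label{sec_anchored}
This section defines the classical objects in Theorem \ref{thmB} and constructs one of them from each Lie $n$-algebroid.

\subsection{Anchors and open boxes}
Let $X$ be an equivariant multiple vector bundle. For $i\in I$, the manifold $TX(I\setminus i)$ is an $I$-fold vector bundle, whose $i$-th structure is the tangent bundle.

\begin{definition}
An \textbf{anchored multiple vector bundle} is an equivariant multiple vector bundle $X$ with morphisms of $I$-fold vector bundles
\[
\rho_i\colon X(I)\to TX(I\setminus i),\qquad i\in I,
\]
which are natural in bijections, such that $\rho_i(x)$ has foot point $p_ix$ and such that for $i\neq j$
\begin{equation}\label{anchor}
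Tp_j\circ\rho_i=\rho_i\circ p_j,\qquad T\rho_j\circ\rho_i=\kappa\circ T\rho_i\circ\rho_j.
\end{equation}
Morphisms are required to satisfy $T\Phi\circ\rho_i=\rho_i\circ\Phi$.
\end{definition}

The basic example is $X(\kset)=T\cdots TM$, with $k$ factors $T$. Think of $x\in X(I)$ as an infinitesimal cube, and of $\rho_j(x)$ as its two opposite faces in the direction $j$. An open box contains all faces but one.

\begin{definition}
Let $i\in I$. An \textbf{open box} of type $(I,i)$ consists of a point $y_i\in X(I\setminus i)$ and vectors $y_j\in TX(I\setminus j)$, $j\neq i$, such that
\[
Tp_i(y_j)=\rho_j(y_i),\qquad T\rho_l(y_j)=\kappa(T\rho_j(y_l))
\]
for distinct $j,l\in I\setminus i$. A \textbf{filler} is a point $x\in X(I)$ with $p_ix=y_i$ and $\rho_j(x)=y_j$ for $j\neq i$. Call $X$ \textbf{$n$-Kan} if each open box has a filler, and if the filler is unique whenever $\#I>n$.
\end{definition}

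Set $B(\emptyset):=TM$. The ultracore of $TX(I\setminus i)$ is then $B(I\setminus i)$. So $\rho_i$ restricts to a linear map
\[
\partial_i\colon B(I)\to B(I\setminus i).
\]
These maps commute by \eqref{anchor}, since $\kappa$ is the identity on the ultracore. Let $Z(I)\subseteq B(I)$ be their common kernel.

\begin{definition}
$X$ satisfies the \textbf{sign condition} if $S_I$ acts by the sign on $Z(I)$ for all $I\neq\emptyset$.
\end{definition}

Consider open boxes with $y_i=m\in M$ and with all other $y_j$ in the ultracores. Their fillers lie in $B(I)$. This shows that an $n$-Kan object has the following property in each fibre over $M$.
\begin{enumerate}
\item[(L)] Given $i\in I$ and $b_j\in B(I\setminus j)$ for $j\neq i$, with $\partial_lb_j=\partial_jb_l$, there is $b\in B(I)$ with $\partial_jb=b_j$ for all $j\neq i$. It is unique if $\#I>n$.
\end{enumerate}

\subsection{The nerve of a Lie $n$-algebroid}
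Let $\Omega_I$ be the graded commutative algebra with generators $\epsilon_i$ of degree $0$ and $\theta_i$ of degree $1$, for $i\in I$, and with relations $\epsilon_i^2=\epsilon_i\theta_i=0$. It has the differential $d\epsilon_i=\theta_i$. The monomials $\epsilon_S\theta_L$ with $S\cap L=\emptyset$ form a basis, and $S\cup L$ is called the weight of such a monomial. Injections and homotheties act on $\epsilon_i$ as they do on $\theta_i$.

The \textbf{nerve} of a Lie $\infty$-algebroid $(\M,Q)$ is
\[
\Ner(I):=\{x\in\M(\Omega_I)\mid d\circ x=x\circ Q\}.
\]
Its anchor $\rho_i$ is induced by the quotient map $\Omega_I\to\Omega_I/(\theta_i)=\Omega_{I\setminus i}\otimes\R[\epsilon_i]/(\epsilon_i^2)$. Setting all $\epsilon_i$ to zero defines a morphism $q\colon\Ner\to\G(\M)$, and $(q(x),(Tq(\rho_ix))_i)$ satisfies the equations of $R_Q$. In this sense the nerve prolongs the Lie relation.

\begin{proposition}\label{nerve}
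The nerve is an anchored multiple vector bundle and satisfies the sign condition. The fillers of any open box of type $(I,i)$ are parametrised by $\R^{r_k}$, where $k=\#I$. In particular, $\Ner$ is $n$-Kan if and only if $\M$ is an $[n]$-manifold.
\end{proposition}

\begin{proof}
Order $I$. Call a monomial $\epsilon_S\theta_L\neq1$ \emph{free} if the largest element of its weight lies in $L$, and \emph{bound} otherwise. The differential of a bound monomial contains exactly one free monomial, and this gives a bijection between bound and free monomials. In particular, $d$ is injective on the span of the bound monomials.

Work in a chart. For $x\in\M(\Omega_I)$ over $m$, let $x^a_J$ be the part of weight $J$ of $x(z^a)$, and set $e:=d\circ x-x\circ Q$. The numbers $\ell^a_c:=(\partial(Qz^a)/\partial z^c)(m)$ vanish unless $|c|=|a|+1$. For $J\neq\emptyset$, the part of weight $J$ of $e(z^a)$ is
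\begin{equation}\label{triangular}
e_J^a=dx^a_J-\sum_c\ell^a_cx^c_J+\text{terms in the }x^c_{J'}\text{ with }J'\subsetneq J.
\end{equation}
Set the free coefficients of all $e^a_J$ to zero. These equations express the bound coefficients of $x^a_J$ through free coefficients of weight $J$ and coefficients of smaller weights. They are hence independent, and they define the graph of a smooth function of $m$ and of the free coefficients of $x$.

On this graph $e=0$. To see this, note that $e$ is a derivation along $x$, and that $d\circ e=-e\circ Q$ because $Q^2=0$. It vanishes in weight $\emptyset$ for degree reasons. If it vanishes in all weights strictly contained in $J$, then the chain rule gives
\[
de^a_J=-\sum_c\ell^a_ce^c_J.
\]
For $|a|\geq\#J$ the element $e^a_J$ is zero for degree reasons. By descending induction on $|a|$, each $e^a_J$ is closed and is a combination of bound monomials. So it is zero.

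Thus $\Ner(I)$ is a manifold, with $m$ and the free coefficients as homogeneous coordinates, and $\Ner$ is an equivariant multiple vector bundle by (F2). The independence of the equations shows as well that $T\Ner(I\setminus j)$ is the set of morphisms $\C_m\to\Omega_I/(\theta_j)$ that commute with the differentials. So the anchors are well defined. The identities \eqref{anchor} hold because the quotient maps commute. For $x\in Z(I)$ over $m$, all $x(z^a)-z^a(m)$ are multiples of $\theta_I$, which gives the sign condition.

An open box of type $(I,i)$ is a compatible family of morphisms, commuting with the differentials, to $\Omega_I/(\epsilon_i,\theta_i)$ and to the $\Omega_I/(\theta_j)$ with $j\neq i$. These ideals are spanned by monomials, so the box is the same as one such morphism to the quotient by their intersection. The intersection is spanned by $\theta_I$ and $\epsilon_i\theta_{I\setminus i}$.

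Order $I$ so that $i$ is its largest element. The box then prescribes all free coefficients except those of $\theta_I$, and its bound coefficients are given by the equations above. The fillers are therefore obtained by choosing the $r_k$ coefficients of $\theta_I$ arbitrarily.
\end{proof}

By \eqref{triangular}, the fibre over $m$ of the ultracore of $\Ner(I)$ is the space of families $(b^a)$ with
\begin{equation}\label{core}
b^a\in\Omega_I\text{ of weight }I\text{ and degree }|a|,\qquad db^a=\sum_c\ell^a_cb^c.
\end{equation}
The map $\partial_j$ takes the coefficient of $\epsilon_j$.

\begin{lemma}\label{signpart}
Let $\#I=k\geq1$. Taking the coefficients of $\theta_I$ is an isomorphism from the sign-isotypic part of the space \eqref{core} to $\R^{r_k}$.
\end{lemma}

\begin{proof}
A monomial with two factors $\epsilon_i$, $\epsilon_j$ is fixed by $(i\,j)$. So in weight $I$, the sign-isotypic part of $\Omega_I$ is spanned by $\theta_I$ and $\omega=\sum_i\epsilon_i\,\partial\theta_I/\partial\theta_i$, and $d\omega=k\theta_I$. Linearising $Q^2=0$ at $m$ gives $\ell^2=0$. The sign-isotypic solutions of \eqref{core} are hence given by an arbitrary $\beta\in\R^{r_k}$ through
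\[
b^a=\beta^a\theta_I\ \text{ for }|a|=k,\qquad b^a=\tfrac1k(\ell\beta)^a\omega\ \text{ for }|a|=k-1,
\]
and $b^a=0$ otherwise.
\end{proof}

\section{The equivalence of Kan objects with Lie $n$-algebroids}\label{sec_equivalence}
This section constructs a Lie $\infty$-algebroid from any anchored multiple vector bundle. It then shows that this construction inverts the nerve.

Let $X$ be anchored. For a multilinear function $F$ on $X(J)$ and $i\notin J$, set
\[
\delta_iF:=dF\circ\rho_i.
\]
This is a multilinear function on $X(J\cup\{i\})$. The first identity in \eqref{anchor} gives $\delta_i(FG)=(\delta_iF)G+F(\delta_iG)$ for functions of disjoint weights not containing $i$. The second gives $\delta_i\delta_j=\delta_j\delta_i$. Write $\delta_S$ for the composition of the $\delta_i$ with $i\in S$.

For $f\in\C_X$ and $x\in X(I)$, define
\begin{equation}\label{Qeta}
(Q_Xf)(x):=\sum_{L\subseteq I}\ \sum_{i\in I\setminus L}(\delta_if_L)(x)\,\theta_i\theta_L,\qquad
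\eta(x)(f):=\sum_{\substack{S,L\subseteq I\\S\cap L=\emptyset}}(\delta_Sf_L)(x)\,\epsilon_S\theta_L.
\end{equation}
The family $Q_Xf$ commutes with injections and homotheties, so it lies in $\C_X$. The Leibniz rule for $\delta_i$ makes $Q_X$ a derivation of degree $1$. Its square is zero, since $\delta_i\delta_j$ is symmetric and $\theta_i\theta_j$ is skew-symmetric in $i$ and $j$. So $(\A(X),Q_X)$ is a Lie $\infty$-algebroid.

The iterated Leibniz rule shows that $\eta(x)$ is an algebra morphism. Further,
\[
d(\eta(x)(f))=\sum_{S,L}\sum_{i\in S}(\delta_Sf_L)(x)\,\epsilon_{S\setminus i}\theta_i\theta_L=\eta(x)(Q_Xf).
\]
Hence $\eta$ maps $X$ to the nerve of $(\A(X),Q_X)$. It commutes with injections and homotheties. It commutes with the anchors as well, since the coefficient of $\epsilon_i$ in $\eta(x)(f)$ is the derivative of $\eta(\cdot)(f)$ along $\rho_i(x)$. Both constructions are functorial, and $\eta$ is natural.

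\begin{theorem}\label{thm_kan}
Let $n\in\N\cup\{\infty\}$. The nerve and the functor $X\mapsto(\A(X),Q_X)$ form an equivalence between Lie $n$-algebroids and $n$-Kan anchored multiple vector bundles satisfying the sign condition.
\end{theorem}

\begin{proof}
First let $X$ be the nerve of a Lie $n$-algebroid $(\M,Q)$. Define a natural algebra morphism $c\colon\C\to\C_X$ by $c(f)(x):=x(f)|_{\epsilon=0}$. The value $(\delta_ic(f)_L)(x)$ is the coefficient of $\epsilon_i\theta_L$ in $x(f)$, and so
\[
(Q_Xc(f))(x)=d(x(f))|_{\epsilon=0}=x(Qf)|_{\epsilon=0}=c(Qf)(x).
\]
By Lemma \ref{signpart} and Proposition \ref{functions}, $c$ sends free generators to free generators. It is thus an isomorphism of Lie $\infty$-algebroids.

\medskip
Now let $X$ be $n$-Kan and satisfy the sign condition. It suffices to show that $\eta$ is an isomorphism, since $\A(X)$ is then an $[n]$-manifold by Proposition \ref{nerve}. Let $B'(I)$ be the building bundles of the nerve of $(\A(X),Q_X)$. As $\eta$ covers the identity of $M$, it remains to prove that $\eta\colon B(I)\to B'(I)$ is bijective in the fibre over each point. This map commutes with bijections and with the $\partial_j$.

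\smallskip
\emph{Injectivity.} For $b\in B(I)$ and $L\subseteq I$, let $b_L\in B(L)$ be the image of $b$ under the composition of the $\partial_j$ with $j\in I\setminus L$. By \eqref{Qeta}, the coefficient of $\epsilon_{I\setminus L}\theta_L$ in $\eta(b)(f)$ is $f_L(b_L)$. For $L=\emptyset$ this is to be read as $df(b_\emptyset)$.

Let $b\neq0$, and choose $L$ minimal with $b_L\neq0$. If $L=\emptyset$, some $df(b_\emptyset)$ is nonzero. Otherwise $b_L$ lies in $Z(L)\subseteq B(L)^{\sgn}$, and some $f_L(b_L)$ is nonzero by Proposition \ref{functions}. In both cases $\eta(b)\neq0$.

From now on, view $B(I)$ as a subspace of $B'(I)$. By Proposition \ref{functions} and Lemma \ref{signpart}, their sign-isotypic parts have the same dimension. So
\begin{equation}\label{samesign}
B(I)^{\sgn}=B'(I)^{\sgn}.
\end{equation}

\smallskip
\emph{Surjectivity.} Argue by induction on $k=\#I$. For $k=1$ the claim is \eqref{samesign}.

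For $k=2$, take $I=\{1,2\}$. By \eqref{samesign}, only the $S_2$-invariant elements of $B'(I)$ need to be considered. They have no $\theta_1\theta_2$-component, so by \eqref{core} they are determined by their images under $\partial_2$. Let $a\in B'(\{1\})=B(\{1\})$. By (L) there is $b\in B(\{1,3\})$ with $\partial_3b=a$. The elements $b$ and $(1\,2)b\in B(\{2,3\})$ have the same face in $B(\{3\})$. By (L) again there is $x\in B(\underline3)$ with $\partial_2x=b$ and $\partial_1x=(1\,2)b$. Then $b':=\partial_3x$ satisfies
\[
\partial_2b'=a,\qquad\partial_1b'=(1\,2)a.
\]
So $\frac12(b'+(1\,2)b')$ is an invariant element of $B(I)$ with image $a$ under $\partial_2$. Hence $B(I)=B'(I)$.

For $k\geq3$, fix $i\in I$ and take $g\in B'(I)$. By induction the faces $\partial_jg$ lie in $B(I\setminus j)$, and (L) gives $b\in B(I)$ with $\partial_j(g-b)=0$ for all $j\neq i$. In the description \eqref{core}, the components of $g-b$ are then multiples of $\theta_I$ and $\epsilon_i\theta_{I\setminus i}$. So $S_{I\setminus i}$ acts by the sign on $g-b$, and therefore on the whole quotient $B'(I)/B(I)$.

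Since $k\geq3$, the group $S_{I\setminus i}$ contains a transposition. All transpositions of $I$ are conjugate to it, so $S_I$ acts on the quotient by the sign. By \eqref{samesign} the quotient has no sign-isotypic part, and so it is zero.
\end{proof}

\begin{remark}
For $n=1$, write $A=X(\underline1)$. The unique filling of boxes identifies $X(\underline2)$ with the prolongation $A\times_{TM}TA$. The transposition becomes an involution of this space, and the braid relation in $S_3$ takes the place of the Jacobi identity, as in \cite{BuMa19}.
\end{remark}

\appendix
\section{On the sign condition}\label{app_sign}
This section determines when the sign condition follows from the Kan condition. Since all nerves satisfy the sign condition, this completes the proof of Theorem \ref{thmB}.

\begin{proposition}
Each $2$-Kan anchored multiple vector bundle satisfies the sign condition. There is a $3$-Kan anchored multiple vector bundle that does not.
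\end{proposition}

\begin{proof}
Let $X$ be $2$-Kan. The uniqueness in (L) gives $Z(I)=0$ for $\#I\geq3$, and there is no condition for $\#I=1$. So it suffices to show that each $S_2$-invariant $z\in Z(\underline2)$ vanishes. Such an element transports unambiguously to elements $z_{ij}\in Z(\{i,j\})$.

By (L) there is $b\in B(\{1,3,4\})$ with $\partial_4b=z_{13}$ and $\partial_3b=0$. By (L) again there is $x\in B(\underline4)$ with
\[
\partial_1x=(1\,2)b,\qquad\partial_2x=b,\qquad\partial_3x=0.
\]
The faces $(\partial_1c,\partial_2c,\partial_3c)$ of $c:=\partial_4x$ are $(z_{23},z_{13},0)$. Those of $c+(2\,3)c-(1\,3)c$ are then $(2z_{23},0,0)$. The uniqueness in (L), with $i=1$, shows that this element is zero. Hence $z=0$.

For the second claim, let $M$ be a point. Let $X(I)$ be the vector space with coordinates $y_{J,e}$ of weight $J$, indexed by the pairs $e\subseteq J\subseteq I$ with $\#e=2$. Bijections relabel the indices. Define $\rho_i$ to have foot point $(y_{J,e})$ and velocity $(y_{J\cup\{i\},e})$, for $e\subseteq J\subseteq I\setminus i$. The identities \eqref{anchor} are clear.

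An open box of type $(I,i)$ amounts to arbitrary values for all coordinates, except for those with $i\in J$ and $I\setminus i\subseteq e$. There are no such exceptions if $\#I\geq4$. So $X$ is $3$-Kan. But $Z(\underline2)=B(\underline2)$ is the trivial one-dimensional representation of $S_2$.
\end{proof}

\end{document}
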